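# All classical and nonclassical reductions of the 2+1 dimensional Burgers equation with variable damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one- and two-dimensional reduction modules of $u_t+uu_x+\alpha(t)u=u_{xx}+u_{yy}$ are classified for every analytic $\alpha$, with no assumption on the form of the ansatz. There are exactly three families of non-Lie reductions to two independent variables. Every reduction to a second order ODE is a two-step reduction, or belongs to one family with solutions affine in $x$, or is one of three exceptional reductions. The exceptional similarity variables are constant on rays, on confocal parabolas and on translating "grim reaper" curves.

**AMS Classification Numbers** 35B06, 35C05, 35C06, 35K58.

## 1. Introduction

Pandiaraja and Mayil Vaganan [10] studied the Lie symmetries of
$$\Omega[u]\equiv u_t+uu_x+\alpha(t)u-u_{xx}-u_{yy}=0\tag{1.1}$$
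and tabulated reductions by subalgebras. For $\alpha=0$, Lie reductions and hidden symmetries appear in [5, 7], and solutions affine in $x$ in [15]. Fix $\sigma(t)$ with $\sigma'=\exp(-\int\alpha\,dt)$. The substitution $u=\sigma'v$, $\tilde t=\sigma$ takes (1.1) into the class of Ivanova, Sophocleous and Tracinà [8], who gave its Lie group classification and some non-Lie ansatzes.

Lie symmetries account for only some reductions. The nonclassical method [1], formalized by reduction modules [2], also covers the direct ansatzes of [3] and all implicit ones. In one space dimension these modules have been classified for Burgers equations [11, 12, 13]. For (1.1), to our knowledge, only examples are known, even when $\alpha=0$. The analogous problem for the degenerate equation $u_t+uu_x=u_{yy}$ is posed in [16] and is not treated here.

In this paper we determine all reduction modules of (1.1) of dimension one and two. The main result is Theorem 3, which says that the list of reductions to second order ODEs given here is complete. The list contains one isolated case:
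$$u=\sec^2(\lambda y)\,W\!\left(x+4\lambda t+\lambda^{-1}\ln\cos\lambda y\right),\qquad \alpha=-4\lambda^2 .$$
We know of no earlier occurrence of this reduction.

Section 2 contains the classification. Section 3 carries out the reductions, which are tabulated in the appendices.

## 2. The symmetry algebra and classification of reduction modules

### 2.1 Definitions

All functions are real analytic, and all statements are local, near generic points. Consider an involutive module of vector fields
$$Q=\tau\partial_t+\xi\partial_x+\eta\partial_y+\phi\partial_u,$$
with coefficients depending on $(t,x,y,u)$, whose projection to $(t,x,y)$ has the same dimension as the module. Its first integrals define an ansatz. It is a *reduction module* if this ansatz turns (1.1), up to a nonzero factor, into an equation in the integrals alone. A generator of a one-dimensional reduction module is a *reduction operator*.

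By [2, Section 2], every field $Q$ in a reduction module satisfies
$$\mathrm{pr}^{(2)}Q\,\Omega=0\tag{2.1}$$
on the manifold defined by $\Omega=0$, the invariant surface conditions and their first derivatives. In applying (2.1), we may first use these conditions to simplify $\Omega$, and we may change variables by point transformations.

We classify up to the symmetry group $G_0$ of transformations
$$(t,x,y,u)\mapsto(t,\ \pm x+\gamma(t),\ y+y_0,\ \pm u+\gamma'(t)),\qquad \gamma''+\alpha\gamma'=0 .$$

For $u=Aw(t,\omega)+B$, where $A\ne0$, $B$ and $\omega$ depend on $(t,x,y)$, we have
$$\Omega[u]/A=w_t-Sw_{\omega\omega}+R_1ww_\omega+R_2w^2+R_3w_\omega+R_4w+R_5,\tag{2.2}$$
where
$$S=|\nabla\omega|^2,\quad R_1=A\omega_x,\quad R_2=A_x,\quad R_3=\omega_t+B\omega_x-\Delta\omega-2\nabla A\cdot\nabla\omega/A,$$
$$R_4=(A_t+(AB)_x+\alpha A-\Delta A)/A,\qquad R_5=\Omega[B]/A .$$
As in [3], we freely replace $\omega$ by a function of $(t,\omega)$, and $w$ by an affine function of $w$ with coefficients depending on $(t,\omega)$.

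### 2.2 One-dimensional modules

**Case 1: $\tau=1$.** In (2.1) the variables $u_x,u_y,u_{xy},u_{xx}-u_{yy}$ are free. The last two give $D_x\eta+D_y\xi=0$ and $D_x\xi=D_y\eta$, where $D$ denotes a total derivative. Hence
$$\xi_u=\eta_u=0,\qquad \eta_x=-\xi_y,\qquad \xi_x=\eta_y=:\lambda .$$
The terms quadratic in $\nabla u$ give $\phi=au+b$, with $a,b$ independent of $u$. What remains is
$$\begin{aligned}&(a+\lambda)uu_x-\eta_xuu_y+(b-\xi_t-2\lambda\xi-2a_x)u_x-(\eta_t+2\lambda\eta+2a_y)u_y+a_xu^2\\&\quad+\big(a_t-\Delta a+b_x+\alpha'+2\lambda(a+\alpha)\big)u+b_t-\Delta b+(\alpha+2\lambda)b=0.\end{aligned}$$
Thus $\eta_x=\xi_y=0$, $\lambda=\lambda(t)$ and $a=-\lambda$. Differentiating the coefficient of $u_y$ in $y$ gives $\lambda'+2\lambda^2=0$. So $2\lambda=q/(qt+r)$ for constants $q,r$. The other coefficients show that $(qt+r)Q$ equals
$$(qt+r)\partial_t+\left(\tfrac q2x+\gamma\right)\partial_x+\left(\tfrac q2y+p\right)\partial_y+\left(\gamma'-\tfrac q2u\right)\partial_u,\tag{2.3}$$
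where $p$ is constant, $\gamma''+\alpha\gamma'=0$ and $((qt+r)\alpha)'=0$.

These fields are Lie symmetries. Those with $q=r=0$ are the Lie symmetries with $\tau=0$ found in [10]. The classifying condition in [10] lacks the term $q\alpha$, and therefore misses $\alpha=\alpha_0/(t-t_0)$.

**Case 2: $\tau=0$.** Write $Q=e\cdot\nabla+\phi\partial_u$, with $e=(-\sin\theta,\cos\theta)$, and put $n=(\cos\theta,\sin\theta)$. The derivatives $u_n=n\cdot\nabla u$ and $u_{nn}=n^in^ju_{ij}$ are free in (2.1).

The coefficient of $u_{nn}$ is $-2(n\cdot\nabla\theta+\theta_uu_n)$. So $\theta_u=0$ and $\operatorname{curl}n=n\cdot\nabla\theta=0$. The coefficient of $u_n^2$ is then $-\phi_{uu}$. Hence the ansatz is $u=Aw(t,\omega)+B$ with $\nabla\omega=n$. It reduces (1.1) exactly when all the $R_j$ are functions of $(t,\omega)$.

Suppose $\omega_x\neq0$. Using $R_1$, we normalize $A=\sec\theta$. Put $\kappa=e\cdot\nabla\theta=\Delta\omega$. Then
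$$n\cdot\nabla\kappa=-\kappa^2,\qquad R_2=-\kappa\tan^2\theta .$$
If $\kappa\ne0$, then $n\cdot\nabla(1/R_2)=-\cot^2\theta$ is a function of $(t,\omega)$, which forces $\kappa=0$. So $\theta=\theta(t)$, and we may take $\omega=x-k(t)y$ and $A=1$. Now $R_3$ gives $B=k'y$, and $R_5$ gives $k''+\alpha k'=0$. This is A1 in Appendix A.

Suppose $\omega=y$. By $R_2$, the function $A$ is affine in $x$. If $A_x=0$, we take $A=1$. Then $R_4$ gives $B=xV(t,y)$, and $R_5$ gives $V_t+V^2+\alpha V=V_{yy}$. This is A2.

If $A_x\ne0$, we take $A=x-\gamma(t,y)$. Then $R_3$ gives $\gamma_y=0$, and $R_4$ gives $B=\gamma'+\mu(t,y)/A$. We find
$$AR_5=\gamma''+\alpha\gamma'+\frac{\mu_t-\mu_{yy}+\alpha\mu}{A}-\frac{\mu(\mu+2)}{A^3}.$$
Hence $\gamma$ can be removed by $G_0$, and either $\mu=0$, or $\mu=-2$ and $\alpha=0$. These are A3 and A4.

We have proved two theorems.

**Theorem 1.** *Every reduction operator of (1.1) with $\tau\ne0$ is a multiple of a Lie symmetry (2.3). Such operators exist exactly when $\alpha$ is constant or $\alpha=\alpha_0/(t-t_0)$.*

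**Theorem 2.** *Up to $G_0$ and multipliers, the reduction operators with $\tau=0$ are A1–A4. The non-Lie ones are A2 with $V_y\ne0$, A3 and A4.*

### 2.3 Two-dimensional modules: the form of the ansatz

If $\tau=0$ throughout the module, the reduced equation is a first order ODE in $t$. Such modules correspond one-to-one to one-parameter families of solutions of (1.1). This is the known "no-go" case [2].

We call the other modules *regular*; they give second order ODEs. A regular module has a basis $Q_1,Q_2$ with $\tau=0$ and $\tau=1$ respectively. We call it *two-step* if $Q_1$ is itself a reduction operator.

On the invariant surface conditions, (1.1) takes the form $v_{zz}=Kv_z^2+Lv_z+N$ in suitable variables. Let $Q=\partial_s-a\partial_z+b\partial_v$, where $s$ is one of the other independent variables. The coefficient of $v_z^3$ in (2.1) gives
$$a_{vv}+Ka_v=0.\tag{2.4}$$
When $K=0$, the other coefficients give
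$$b_{vv}+2a_{zv}+2a_vL=0,\tag{2.5}$$
$$2b_{zv}+a_{zz}+a_zL+3a_vN=QL,\tag{2.6}$$
$$b_{zz}+(b_v+2a_z)N=QN+Lb_z.\tag{2.7}$$

**Step 1: the direction of $Q_1$ does not depend on $u$, and its $\partial_u$ coefficient is affine in $u$.**

If $Q_1=\partial_x+b\partial_u$, then $z=y$ and $K=0$, so (2.5) gives $b_{uu}=0$. Otherwise we take
$$Q_1=\partial_y-a\partial_x+b\partial_u,\qquad Q_2=\partial_t-c\partial_x+d\partial_u,\qquad z=x .$$
Then $K=-2aa_u/(1+a^2)$. If $a_u=0$, (2.5) again gives $b_{uu}=0$.

Suppose $a_u\neq0$. By (2.4), $\theta=\arctan a$ is affine in $u$, say $u=A\theta+B$. Take $v=a$ as the dependent variable, and rename the coefficients so that $v_y=vv_x+b$ and $v_t=cv_x+d$. With $m=1+v^2$, substitution in (1.1) gives $K=0$ and
$$mL=c+A\theta+B-2(A_x+vA_y)/A-b-2vb_v+4v^2b/m,$$
$$mN=d-2A_yb/A+m\Pi-vb_x-b_y-bb_v+2vb^2/m .$$
Here $\Pi$ is a polynomial of degree at most two in $\theta$, with coefficients depending on $(t,x,y)$.

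Equation (2.4) for $Q_2$ gives $c_{vv}=0$. Involutivity gives $d=Q_1c$. Equation (2.5) for $Q_1$ gives $L=-b_{vv}/2$. Putting $b=f\sec^3\theta$, the formula for $L$ becomes
$$f_{\theta\theta}+f=-2A\theta\cos\theta+f_1\cos\theta+f_2\sin\theta,$$
with $f_1,f_2$ independent of $\theta$. So $f=-\frac12A\theta^2\sin\theta+\cdots$, and $b$ is a quadratic polynomial in $\theta$ with coefficients rational in $v$.

Now use (2.6) for $Q_1$. Its terms quadratic in $b$ are
$$\frac b2\left(b_{vvv}-\frac{6b_v}{m}+\frac{12vb}{m^2}\right)=\frac f2(\partial_\theta+3v)(f_{\theta\theta}+f)=\frac{A^2v^2}{m}\,\theta^3+\cdots .$$
All its other terms have degree at most two in $\theta$. Since $\arctan v$ is transcendental, this is impossible. Step 1 is proved.

**Step 2.** By Step 1, $Q_1$ has integrals $t$, $\omega(t,x,y)$ and $w=(u-B)/A$. By involutivity we may take $Q_2=\partial_t-c\partial_\omega+d\partial_w$, with $c,d$ depending on $(t,\omega,w)$. By (2.2), the equation is $w_{\omega\omega}=Lw_\omega+N$, where
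$$SL=c+R_1w+R_3,\qquad SN=d+R_2w^2+R_4w+R_5.\tag{2.8}$$
Invariance under $Q_1$ says that $L$ and $N$ depend only on $(t,\omega,w)$.

If $S$ is a function of $(t,\omega)$, so are all the $R_j$, and the module is two-step. **From now on, assume that $S$ is not a function of $(t,\omega)$.**

Then $SN_{www}=d_{www}$ forces $d_{www}=0$. By (2.4), $c=c_1w+c_0$, and (2.5) gives $c_1L_w=0$.

**Case 1: $c_1\ne0$.** Here $L_w=0$, and (2.6) shows that $N$ is affine in $w$. The ODE is linear, so we can normalize $L=N=0$. Write $d=d_2w^2+d_1w+d_0$. Equations (2.5)–(2.7) give
$$d_2=-c_{1\omega},\qquad c_{1\omega\omega}=0,\qquad c_{0\omega\omega}=-2d_{1\omega},\qquad d_{\omega\omega}=0 .$$
By (2.8), $A_x=c_{1\omega}$ and $(A\omega)_x=\omega c_{1\omega}-c_1$. Both depend on $t$ only, and they do not both vanish. Replacing $A$ and $A\omega$ by linear combinations with coefficients depending on $t$, we obtain
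$$A=A(t,y),\qquad A\omega=x+\varphi(t,y),\qquad c_1=-1 .$$

Differentiating $R_4=-d_1$ once in $x$ gives $AB_{xx}=-d_{1\omega}$. Differentiating $R_3=-c_0$ twice in $x$ gives $AB_{xx}=2d_{1\omega}$. So $B_{xx}=d_{1\omega}=0$.

The invariant solutions $u=C_1(t)(x+\varphi)+C_2(t)A+B$ are therefore affine in $x$. Their slopes $V=C_1+B_x$ satisfy $V_t+V^2+\alpha V=V_{yy}$. Subtracting two such equations gives $B_{xy}=0$, so we may normalize $B_x=0$.

Then $C_1=\sigma'/(\sigma+\kappa_1)$ with $\kappa_1$ constant. The function $Y=(\sigma+\kappa_1)C_2$ satisfies
$$Y'=d_1Y+c_0(t,0)\sigma'+d_0(t,0)(\sigma+\kappa_1).$$
So $Y$ is affine in $\kappa_1$ and a second constant $\kappa_2$. Hence
$$u=\frac{\sigma'}{\sigma+\kappa_1}\big(x+\chi_0+\kappa_1\chi_1+\kappa_2\chi_2\big),\qquad \chi_i=\chi_i(t,y),\quad\chi_2\ne0.\tag{2.9}$$
Substitution in (1.1) gives $\chi_{it}=\chi_{iyy}$. Intersections of the graphs (2.9) are the leaves of the module, so the module is B1 in Appendix B.

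**Case 2: $c_1=0$.** By (2.5), $d_{ww}=0$, so we can normalize $c=d=0$. The ansatz is $u=AW(\omega)+B$, and each $R_j/S$ is a function of $\omega$. Our assumption on $S$ gives $\omega_x\neq0$.

Since $R_2/R_1=A_x/(A\omega_x)$ is a function of $\omega$, rescaling $W$ gives $A=A(t,y)>0$. Reparametrizing $\omega$ gives $R_1=S$, and shifting $W$ gives $R_4=0$. With $H=\partial_t-\partial_y^2$, we then have
$$B=Vx+B_0(t,y),\qquad V=-\alpha-HA/A .$$
Write $R_3=-F(\omega)S$ and $R_5=g(\omega)S$. The reduced equation is $W''=(W-F)W'+g$.

Solve $\omega=\omega(t,x,y)$ for $x=X(t,y,\omega)$, and put
$$k=X_y,\qquad m=1+k^2,\qquad \beta=A_y/A .$$
The condition $R_1=S$ is (2.10) below. It implies $S=A^2/m$ and $\Delta\omega=-X_{yy}\omega_x$. The conditions on $R_3$ and $R_5$ are then (2.11) and (2.12):
$$AX_\omega=m,\tag{2.10}$$
$$HX-2\beta X_y=VX+B_0+FA,\tag{2.11}$$
$$\Omega[B]=P_1X+P_0=gA^3/m.\tag{2.12}$$
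Here $P_1=HV+\alpha V+V^2$ and $P_0=HB_0+(\alpha+V)B_0$. Differentiating (2.11) in $\omega$ and using (2.10) gives
$$Hm+\alpha m=F'A^2.\tag{2.13}$$

### 2.4 Two lemmas

In the first lemma, $k=\sqrt{m-1}$ and $\Lambda$ are regarded as functions of $m$, with $\Lambda'=k/m$.

**Lemma 1.** *Let $m(t,y)$ satisfy $m_y\ne0$ and*
$$Hm=\mu m^2-\alpha m,\qquad (H+\alpha)Z=2\rho\Lambda_{yy}+\delta mm_y,\qquad Z=Hk-2\Lambda_{yy},\tag{2.14}$$
*where $\alpha,\mu,\rho,\delta$ depend only on $t$. Then $k_y/m$ depends only on $t$.*

*Proof.* Let $\mathcal K$ be the algebraic closure of the field of meromorphic germs in $t$, and put $m_j=\partial_y^jm$. For a function $\Psi(t,m,m_1,\dots)$,
$$H\Psi=\Psi_t+\sum_i\Psi_{m_i}\partial_y^i(\mu m^2-\alpha m)-\sum_{i,j}\Psi_{m_im_j}m_{i+1}m_{j+1}.\tag{2.15}$$
Hence the second equation in (2.14) says that
$$(k''''+2\Lambda'''')m_1^4+(4k'''+10\Lambda''')m_1^2m_2+2k''m_2^2+4\Lambda''(m_2^2+m_1m_3)\tag{2.16}$$
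is a $\mathcal K(k)$-linear combination of $1,m_1,m_1^2,m_2$. Therefore
$$m_3=\nu\,\frac{m_2^2}{m_1}+(\text{terms affine in }m_2),\qquad \nu=-1+\frac{m^2}{4(m-1)(2-m)} .$$
The field $\mathcal F=\mathcal K(k,m_1,m_2)$ is stable under $\partial_y$ and $\partial_t$. Its transcendence degree over $\mathcal K$ is 1, 2 or 3.

*Degree 3.* Apply $H$ to the formula for $m_3$. The coefficient of $m_2^4$ gives $\nu(\nu-1)^2=0$, which is false.

*Degree 2.* Now $m$ and $m_1$ are algebraically independent. Expand $m_2$ as a Puiseux series in $1/m_1$, with coefficients algebraic over $\mathcal K(m)$. If its leading exponent were $l>2$, (2.16) would give $\nu=l$, but $\nu$ is not constant. So $m_2=c\,m_1^2+\text{lower terms}$, where possibly $c=0$.

Apply $H$ to this relation, and also substitute it in (2.16). With primes denoting $m$-derivatives, the coefficients of $m_1^4$ give
$$c''+4cc'+2c^3=0,$$
$$k''''+4k'''c+2k''c^2+2\Lambda''''+10\Lambda'''c+4\Lambda''(c'+3c^2)=0 .$$
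Expand in powers of $\varepsilon=m-1$. The first equation forces $c=c_0/\varepsilon+o(1/\varepsilon)$ with $c_0\in\{0,1\}$. The coefficient of $\varepsilon^{-7/2}$ in the second is $-\frac{15}{16}+\frac32c_0-\frac12c_0^2$. This is nonzero for both values of $c_0$, a contradiction.

*Degree 1.* Now $\mathcal F$ is the function field of a curve over $\mathcal K$. It suffices to show that $\vartheta=k_y/m$ has no poles, for then $\vartheta\in\mathcal K$.

Suppose that $\vartheta$ has a pole. The differential $dk/(1+k^2)$ has at most simple poles, so $dk/k_y=\vartheta^{-1}dk/m$ is regular at that place. Let $\bar y$ be its formal primitive vanishing there. Then $\partial_y\bar y=1$, and hence $\partial_t\bar y\in\mathcal K$. Elements of $\mathcal F$ become Puiseux series in $\bar y$, and $\partial_t$ lowers exponents by at most one.

If $m$ has a pole, the first equation in (2.14) forces $m\sim\bar y^{-2}$. Then $k\sim\bar y^{-1}$, and $\vartheta$ is regular.

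If $m$ has no pole, it is a power series in $\bar y$, because its first fractional exponent would leave an unbalanced term in $m_{yy}$. So $\vartheta=m_y/(2km)$ can have a pole only if $m$ vanishes or $m-1$ has a simple zero. The leading exponent of $Z$ is then $-2$ or $-3/2$ respectively. That of $HZ$ is $-4$ or $-7/2$, while the other terms of its equation have exponents at least $-2$. This is a contradiction. ∎

**Lemma 2.** *Let $p(z,\omega)$ be holomorphic on a product of discs $D\times D'$, and satisfy*
$$p_\omega=2pp_z+h'(z).\tag{2.17}$$
*If the functions $p(\cdot,\omega)$ span a finite-dimensional space $U$, then $p_{zz\omega}=0$.*

*Proof.* Let $\mathcal Z\subset U$ be the Zariski closure of the set of these functions. It is irreducible, and (2.17) defines a quadratic vector field tangent to it. We may assume $\dim\mathcal Z\geq1$ and $0\in D$.

**(a) Suppose $\dim\mathcal Z\ge2$.** Let $\Gamma$ be the cone at infinity of $\mathcal Z$. Each of its components has dimension $\dim\mathcal Z$. Taking top-degree parts shows that $\Gamma$ is invariant under the flow $f_\omega=2ff_z$. The $\omega$-derivatives along this flow give
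$$\partial_z^j(f^{j+1})\in U\qquad\text{for all }f\in\Gamma,\ j\ge0.\tag{2.18}$$

We claim that if $f\in\Gamma$ vanishes at $z_0\in D$, then $f$ is a multiple of $z-z_0$. Take $z_0=0$ and $f\ne0$. If the zero is multiple, the functions (2.18) have unbounded orders of vanishing, which is impossible. Otherwise, suppose that after scaling $f=z(1+cz^r+\cdots)$, with $c\neq0$ and $r\ge1$. The coefficient of $z^{lr+1}$ in $\partial_z^j(f^{j+1})/(j+1)!$ is a polynomial in $j$ of degree exactly $l(r+1)$. These polynomials are linearly independent, so the functions (2.18) again span an infinite-dimensional space. The claim follows.

Intersect a component of $\Gamma$ with the hyperplanes $f(z_0)=0$. The claim shows that the component is two-dimensional and contains $z-z_0$ for every $z_0\in D$. So $\Gamma$ is the plane of affine functions.

Consequently $\mathbb C[\mathcal Z]$ is finite over the polynomial ring in $a=p_z(0,\omega)$ and $b=p(0,\omega)$. Put $\zeta=-b/a$, and expand any branch as a Puiseux series in $1/a$ with coefficients algebraic in $\zeta$. Then
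$$p=a(z-\zeta)+o(a),\qquad a_\omega=2a^2+o(a^2),\qquad \zeta_\omega=o(a).$$
The function $P=p_{zz}$ satisfies $P_\omega=2pP_z+6p_zP+h'''$. If it had a leading term $a^l\Theta(z,\zeta)$ with $0<l<1$, then
$$l\Theta=(z-\zeta)\Theta_z+3\Theta .$$
So $\Theta$ would be a nonzero multiple of $(z-\zeta)^{l-3}$. For generic $\zeta\in D$, this is not holomorphic in $D$.

Thus $P$ is bounded on every branch. The minimal polynomials over $\mathbb C[a,b]$ of the coordinates of $P$ therefore have constant coefficients. So $P$ is independent of $\omega$.

**(b) Suppose $\dim\mathcal Z=1$.** At each place at infinity, with local parameter $s$, write
$$p=\sum_{j\ge-n}e_j(z)s^j,\qquad e_{-n}\neq0,\qquad \partial_\omega=\epsilon(s)\,s\partial_s .$$
Call the $e_j$ with $j<0$ the *polar coefficients*. There are two types of place.

*First type: $e_{-n}'\neq0$.* By (2.17), $\epsilon$ has order $-n$, so we can choose $s$ with $d\omega=d(s^n)$. Then $e_{-n}=-(z-z_0)/2$ for some $z_0\in\mathbb C$. For $-n<j<0$,
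$$(z-z_0)e_j'+(1+j/n)e_j=\sum_{i+l=j-n;\ i,l>-n}(e_ie_l)' .$$
So the polar coefficients continue analytically along every path avoiding $z_0$. The first nonzero $e_j$ with $-n<j<0$, if one exists, is a multiple of $(z-z_0)^{-1-j/n}$. It is unbounded at $z_0$.

*Second type: $e_{-n}$ is constant.* Now $\epsilon$ has order greater than $-n$. For $-n<j<0$, the coefficient of $s^{j-n}$ in (2.17) expresses $2e_{-n}e_j'$ polynomially in the earlier $e_i$ and their derivatives. So the polar coefficients are polynomials.

Let $U_0$ be the span of all polar coefficients at all these places. A linear functional on $U$ annihilates $U_0$ exactly when its value on $p$ has no poles, that is, when this value is constant. Hence $U_0$ is also the span of the functions $p_\omega(\cdot,\omega)$.

Put $E=h+p^2$. Then $E_z=p_\omega$ and $E_\omega=2pE_z$. Eliminating $p$ gives
$$2E_z^3=E_zE_{\omega\omega}-E_\omega E_{z\omega}.\tag{2.19}$$
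The function $E$ and the identity (2.19) continue along every $z$-path avoiding finitely many points. Along such a path, $E(z,\cdot)$ and $E_z(z,\cdot)$ stay in a fixed finite-dimensional space of functions of $\omega$.

Use the supremum norm on a closed subdisc of $D'$. Differentiation in $\omega$ is bounded on that space, so (2.19) gives $\|E_z\|^2\le C\|E\|$. Integrating along a path of length $\ell$ gives $\|E_z\|\le C'(1+\ell)$. Every element of $U_0$ is therefore $O(1+\ell)$.

This excludes the unbounded coefficients at places of the first type, and polynomials of degree greater than one at places of the second type. So $U_0$ consists of affine functions, and $p_{zz\omega}=0$. ∎

### 2.5 Solution of the system (2.10)–(2.12)

**Subcase (a): $k_\omega=0$.** By (2.10), $X=C(t)\omega+\bar X(t,y)$ and $A=m/C$. Since $S=m/C^2$ is not a function of $(t,\omega)$, we have $m_y\neq0$. Equation (2.13) shows that $F'$ is constant, and gives the first equation in (2.14) with $\mu=F'/C^2$.

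Put $\rho=C'/C$ and $Y=H\bar X-2\Lambda_y$. By (2.11), $B+FA=\rho(x-\bar X)+Y$. This is the ansatz with $W=F$, so $\Omega[B+FA]=gAS$. That is,
$$(\rho'+\rho^2+\alpha\rho)C\omega+(H+\alpha)Y-2\rho\Lambda_y=gm^2/C^3.\tag{2.20}$$
Fixing $\omega$ and differentiating in $y$ gives the second equation in (2.14). By Lemma 1, $k=\tan(\lambda(t)y+\lambda_0(t))$ with $\lambda\neq0$. The first equation in (2.14) now reads
$$2k(\lambda'y+\lambda_0')=\lambda^2(6m-4)+\mu m-\alpha .$$
Thus $\lambda$ and $\lambda_0$ are constant, $\alpha=-4\lambda^2$ and $\mu=-6\lambda^2$. In particular $\rho=0$.

After translating $y$, write
$$\bar X=\gamma(t)-4\lambda t-\lambda^{-1}\ln\cos\lambda y .$$
Then $Y=\gamma'-5\lambda m$, and (2.20) gives $\gamma''+\alpha\gamma'=0$. Removing $\gamma$ by $G_0$, we obtain B4.

**Subcase (b): $k_\omega\ne0$ and $g\neq0$.** Equations (2.10) and (2.12) give
$$(P_1X+P_0)X_\omega=gA^2 .$$
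Let $G(\omega)$ be a primitive of $\pm g$. If $P_1=0$, integration gives $X=CG+\bar X$. If $P_1\ne0$, it gives $X=Cz+\bar X$ with $z=\sqrt{G+\varsigma}$, for a suitable choice of sign. Here $C$, $\bar X$ and $\varsigma$ depend on $(t,y)$.

In the second case, (2.10) becomes
$$G'=\frac{2z}{AC}\left[1+\Big(\bar X_y+C_yz+\frac{C\varsigma_y}{2z}\Big)^2\right].$$
The part odd in $z$ is nonzero. So $G'$, as a function of $G$, has exactly one finite branch point, namely $G=-\varsigma$. As $G'$ is independent of $(t,y)$, the function $\varsigma$ is constant.

In both cases, therefore, $X=Cz(\omega)+\bar X$, with $C_y\ne0$, and
$$ACz'=1+(C_yz+\bar X_y)^2 .$$
The complex roots in $z$ of the right side cannot depend on $(t,y)$. Hence $C_y$ and $\bar X_y$ are constant. Thus
$$k=k(\omega),\qquad X=\bar yk+\gamma(t),\qquad \bar y=y-y_0(t),$$
and $A\bar y$ is constant.

Equation (2.13) gives $\alpha=F'=0$. Then
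$$V=2\bar y^{-2}-y_0'\bar y^{-1},\qquad P_1=-8\bar y^{-4}+2y_0'\bar y^{-3}-y_0''\bar y^{-1}.$$
By (2.12), $\bar y^3\Omega[B]$ depends only on $\omega$. So $\bar y^4P_1$ is constant, and $y_0'=0$. Now (2.11) gives $B+FA=\gamma'+V(x-\gamma)$. Hence $\Omega[B]=\gamma''+P_1\bar yk$, and $\gamma''=0$. Up to $G_0$, this is B2.

**Subcase (c): $k_\omega\neq0$ and $g=0$.** By (2.12), $P_1=P_0=0$. We first show that Lemma 2 applies.

Let $\mathcal M$ be the field of meromorphic germs in $(t,y)$, and put $X_j=\partial_y^jX$. By (2.11), $HX_j$ is an $\mathcal M$-linear combination of $1,F,X_0,\dots,X_{j+1}$. We claim that for every $j\ge2$:

> $X_j^2$ is an $\mathcal M$-linear combination of $F'$ and of the products of two of $1,F,X_0,\dots,X_j$, other than $X_j^2$.

For $j=2$ this is (2.13). To pass from $j$ to $j+1$, apply $H$ and use $H(ab)=aHb+bHa-2a_yb_y$.

The field $\mathcal F=\mathcal M(F,F',X_0,X_1,X_2)$ is finite over $\mathcal M(F,F',X_0,X_1)$. It is therefore stable under $\partial_y$, and contains every $X_j$. Let $T$ be an indeterminate. By the claim, every $TX_j$ is integral over
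$$\mathcal R=\mathcal M[T,\ TF,\ T^2F',\ TX_0,\ TX_1].$$
Noether's theorem [6, Chapter 13] says that the integral closure of a finitely generated domain over a field, in a finite extension of its fraction field, is a finite module. Applying it in $\mathcal F(T)$ shows that $\mathcal R[TX_2,TX_3,\dots]$ is a finite graded $\mathcal R$-module. Its part of degree one in $T$ is thus finite-dimensional over $\mathcal M$.

So $X$ satisfies a linear ODE in $y$ whose coefficients do not depend on $\omega$. For each generic $t$, the functions $X(t,\cdot,\omega)$ span a finite-dimensional space.

Put $h=1/A$, $z=\int\sqrt A\,dy$ and $p=X_z$. Then (2.10) reads $X_\omega=h+p^2=E$, so $p$ satisfies (2.17). By Lemma 2, $E_z=p_\omega$ is affine in $z$. It is nonzero because $k_\omega\ne0$.

Therefore $p=E_\omega/(2E_z)$ is an affine function of $z$ plus $\kappa/(z-z_0)$, with $\kappa$ and $z_0$ real. In particular, $h=E-p^2$ is rational in $z$.

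*The function $h$ has no complex zero.* Suppose that it has a zero $z_*(t)$ of order $j\geq1$. Continue $y=\int\sqrt h\,dz$ to this zero, and let $\bar y=y-y_*(t)$ vanish there. Then $A$ is a Puiseux series in $\bar y$ with leading exponent $-\nu$, where $\nu=2j/(j+2)$. Hence $V=\nu(\nu+1)\bar y^{-2}+\cdots$, and
$$P_1=\nu(\nu+1)\big(\nu(\nu+1)-6\big)\bar y^{-4}+\cdots .$$
Since $0<\nu<2$, this contradicts $P_1=0$.

If $\kappa\neq0$, the absence of zeros forces $h=-\kappa^2/(z-z_0)^2$, contrary to $A>0$. So $\kappa=0$. Then $h=h(t)$, and $k$ is affine in $y$. Integrating (2.10) gives
$$X=\varrho-\frac{\bar y^2}{4\varrho}+\gamma(t),\qquad \varrho=h\omega+\varrho_0(t),\qquad \bar y=y-y_0(t).$$
Equation (2.13) becomes
$$\frac{\alpha\varrho-2\varrho_t}{4\varrho^3}\,\bar y^2-\frac{y_0'}{2\varrho^2}\,\bar y+\alpha-\frac1{2\varrho^2}=\frac{F'}{h^2}.$$
Hence $y_0'=0$, $2h'=\alpha h$, and $\varrho/h$ is independent of $t$. It follows that $\alpha h^2$ is constant, so $\alpha'=-\alpha^2$.

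Now $V=-\alpha/2$ and $P_1=\alpha^2/4$. Therefore $\alpha=0$, and $h,\varrho_0$ are constant. By (2.11), $B_0-\gamma'$ is constant, and $P_0=0$ gives $\gamma''=0$. Since
$$2\varrho=x-\gamma\pm\sqrt{(x-\gamma)^2+\bar y^2},$$
we obtain B3 up to $G_0$.

The cases are exhausted, and we have the main theorem. Its converse part is checked in Section 3.2.

**Theorem 3.** *Up to $G_0$, every regular two-dimensional reduction module of (1.1) is one of the following, and each of these is a reduction module.*

1. *A two-step module: one of A1–A4, followed by a reduction operator with $\tau=1$ of the reduced equation.*
2. *B1, for arbitrary $\alpha$.*
3. *B2 (rays) or B3 (confocal parabolas), for $\alpha=0$.*
4. *B4 (grim reapers), for constant $\alpha=-4\lambda^2<0$.*

## 3. Symmetry reductions for (1.1)

### 3.1 Reductions under one-dimensional modules, and their second steps

Formula (2.2) gives the reduced equations A1–A4. The fields (2.3) with $\tau\neq0$ give A5 and A6. To make part 1 of Theorem 3 explicit, we list the reduction operators with $\tau=1$ of A1–A4.

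**A1.** The substitution $w=\sigma'v$, $s=\sigma$ gives $v_s+vv_\omega=\nu(s)v_{\omega\omega}$, where $\nu=(1+k^2)/\sigma'$. By [11, 12, 13], its operators are:

- multiples of its Lie symmetries;
- the operator $\partial_s+v\partial_\omega$;
- for constant $\nu$ only, the operators whose invariant solutions are $v=-2\nu\,\partial_\omega\ln|\kappa_1\psi_1+\kappa_2\psi_2+\kappa_3\psi_3|$, where the $\psi_i$ are independent solutions of $\psi_s=\nu\psi_{\omega\omega}$.

**A2.** The reduced equation is linear. By [14], its operators correspond to the families $w_0+\kappa_1w_1+\kappa_2w_2$, where the $w_i$ are solutions and $w_1,w_2$ are independent.

**A3 and A4.** With $v=w+\alpha/2$, the reduced equation becomes
$$v_t=v_{yy}-v^2+f(t),\qquad f=\alpha'/2+\alpha^2/4 .$$
Equations of this kind with constant coefficients are treated in [4]. We allow any $f$.

For $Q=\partial_t-c\partial_y+d\partial_v$, we have $L=c$ and $N=d+v^2-f$. By (2.4) and (2.5), $c$ is affine in $v$, and the coefficient of $v^3$ in $d$ is $-c_v^2/3$. The $v^3$ term of (2.6) then gives $c_v=0$. Equations (2.6) and (2.7) yield $d=2c_yv+d_0$, with
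$$c_t=5c_{yy}+2cc_y,\qquad d_0=-4c_{yyy}-2cc_{yy},$$
$$d_{0t}=d_{0yy}+2c_yd_0-4c_yf+f'.\tag{3.1}$$

Write $c=5\psi_y/\psi$, where $\psi_t=5\psi_{yy}$. Cauchy's estimates for $\partial_y^{2j}\psi=5^{-j}\partial_t^j\psi$ and its $y$-derivative show, as in Kowalevski's classical argument, that $\psi$ is entire in $y$ of order at most two.

By the heat equation, a generic zero $y_*(t)$ of $\psi$ is simple. Near it, $c\sim5/\bar y$ and $d_0\sim20/\bar y^4$, where $\bar y=y-y_*$. The right side of (3.1) is then $200\bar y^{-6}+\cdots$, while the left side is $O(\bar y^{-5})$. So $\psi$ has no zeros.

Hadamard's factorization theorem now gives $c_{yy}=0$. Therefore $d_0=0$, $c_t=2cc_y$ and $f'=4c_yf$. The solutions of these equations give exactly the two reductions in Appendix C.

### 3.2 Reductions under the modules B1–B4

For B1, the solutions (2.9) are the graphs $W=\kappa_2-\kappa_1\omega$. They realize every value of $(W,W')$, so the second order equation obtained from the ansatz is $W''=0$.

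For B2, B3 and B4, substitution gives respectively
$$\Omega=y^{-3}\big(WW'-((1+\omega^2)W)''\big),$$
$$\Omega=(x^2+y^2)^{-1/2}\big(\omega WW'-2\omega W''-W'\big),$$
$$\Omega=\sec^4(\lambda y)\big(WW'-W''+5\lambda W'-6\lambda^2W\big)+(\alpha+4\lambda^2)\sec^2(\lambda y)\,W .$$
This completes the proof of Theorem 3.

In these three cases $S$ is not a function of $(t,\omega)$, so none of the modules is two-step. A two-dimensional algebra of fields (2.3) that is not two-step requires $\alpha=0$ and contains a field with $q\ne0$. The module B2 is of this kind. The modules B3 and B4 are not: $\phi=0$ throughout B3, and $\alpha\neq0$ in B4.

Thus B3 and B4 are non-Lie reductions, of the stationary equation and of a travelling wave equation respectively. Parabolic coordinates are classical in steady linear convection–diffusion [9].

## Conclusions

The analytic reduction modules of (1.1) of dimension one and two have been classified near generic points. Reductions to first order ODEs form the known no-go case. All other reductions are given by Theorems 1–3 and Section 3.1.

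When the damping is not constant, every reduction to a second order ODE is two-step or belongs to B1. Exceptional reductions occur only for zero damping and for constant negative damping.

The Lie reductions and the solutions affine in $x$ overlap with [5, 8, 10, 15], and we claim no priority for those individual ansatzes. The contribution of this paper is the proof that the lists are complete, together with the reduction B4.

## Appendix A: reductions to two independent variables

| No. | Condition | Operator | Ansatz | Reduced equation |
|---|---|---|---|---|
| A1 | $k''+\alpha k'=0$ | $\partial_y+k\partial_x+k'\partial_u$ | $u=k'y+w(t,\omega)$, $\omega=x-ky$ | $w_t+ww_\omega+\alpha w=(1+k^2)w_{\omega\omega}$ |
| A2 | $V_t+V^2+\alpha V=V_{yy}$ | $\partial_x+V\partial_u$ | $u=xV(t,y)+w(t,y)$ | $w_t+(\alpha+V)w=w_{yy}$ |
| A3 | none | $x\partial_x+u\partial_u$ | $u=xw(t,y)$ | $w_t+w^2+\alpha w=w_{yy}$ |
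| A4 | $\alpha=0$ | $x\partial_x+(u+4/x)\partial_u$ | $u=xw(t,y)-2/x$ | $w_t+w^2=w_{yy}$ |

In the Lie reductions with $\tau\neq0$ below, $b=b(t)$, the numbers $\kappa,p$ are constants, and $\epsilon=\operatorname{sgn}t$. Subscripts denote derivatives with respect to the two arguments $z_1,z_2$ of $w$. The origins of $t$ and $y$ are shifted where needed.

| No. | Condition | Ansatz | Reduced equation |
|---|---|---|---|
| A5 | $\alpha$ constant, $b''+\alpha b'=\kappa$ | $u=b'+w(x-b,\ y-pt)$ | $\Delta w=ww_1-pw_2+\alpha w+\kappa$ |
| A6 | $\alpha=\alpha_0/t$, $b''+\alpha b'=\kappa(\epsilon t)^{-3/2}$ | $u=b'+\frac1{\sqrt{\epsilon t}}\,w\big(\frac{x-b}{\sqrt{\epsilon t}},\frac y{\sqrt{\epsilon t}}\big)$ | $\Delta w=ww_1+\frac\epsilon2\big((2\alpha_0-1)w-z_1w_1-z_2w_2\big)+\kappa$ |

## Appendix B: reductions to ODEs in parts 2–4 of Theorem 3

| No. | Condition | Ansatz | $\omega$ | Reduced equation |
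|---|---|---|---|---|
| B1 | $\chi_i(t,y)$ with $\chi_{it}=\chi_{iyy}$, $\chi_2\neq0$ | $\sigma u/\sigma'=x+\chi_0+\chi_2W(\omega)$ | $(u/\sigma'-\chi_1)/\chi_2$ | $W''=0$ |
| B2 | $\alpha=0$ | $u=W(\omega)/y$ | $x/y$ | $((1+\omega^2)W)''=WW'$ |
| B3 | $\alpha=0$ | $u=W(\omega)$ | $x+\sqrt{x^2+y^2}$ | $2\omega W''+W'=\omega WW'$ |
| B4 | $\alpha=-4\lambda^2\ne0$ | $u=\sec^2(\lambda y)W(\omega)$ | $x+4\lambda t+\lambda^{-1}\ln\cos\lambda y$ | $W''-5\lambda W'+6\lambda^2W=WW'$ |

## Appendix C: second steps after A3 and A4

Here $f=\alpha'/2+\alpha^2/4$, $\kappa$ is a constant and $\epsilon=\operatorname{sgn}t$. The origins of $t$ and $y$ are shifted where needed.

| Condition | Ansatz | $\omega$ | Reduced equation |
|---|---|---|---|
| $f$ constant | $w=W(\omega)-\alpha/2$ | $y+\kappa t$ | $W''=\kappa W'+W^2-f$ |
| $f=\kappa/t^2$ | $w=W(\omega)/t-\alpha/2$ | $y/\sqrt{\epsilon t}$ | $\epsilon W''=W^2-W-\frac12\omega W'-\kappa$ |
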